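\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\length}{length}

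\begin{document}

\title{aCM sheaves of bounded rank and the singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the parameters of aCM sheaves of bounded rank on an equidimensional projective scheme $X$, which may be reducible or non-reduced. If the singular locus has dimension $s\ge 1$, then the initialized aCM sheaves of rank at most $r$ and regularity at most $t$ depend on $\gamma_X(r)t^s/s!+O(t^{s-1})$ parameters, where $\gamma_X(r)$ is given by extension groups at the generic points of the singular locus. If $X$ is aCM, then $\gamma_X(r)$ grows like $r^2$, and the order of growth $r^2t^s$ is attained by indecomposable vector bundles. Thus an aCM scheme is wild in a fixed rank if and only if its singular locus has positive dimension. We also show that every wild aCM scheme is already wild for vector bundles.
\end{abstract}

\maketitle

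\section{Introduction}
By a theorem of Horrocks, the arithmetically Cohen-Macaulay (for short, aCM) sheaves on a projective space are the direct sums of line bundles. On other projective schemes $X\subset \PP^N$ the size of the families of aCM sheaves is a measure of the complexity of $X$; see \cite{EH,DG}. One calls $X$ \emph{wild} if it supports families of non-isomorphic indecomposable aCM sheaves of arbitrarily large dimension. Faenzi and Pons-Llopis proved in \cite{FP} that a reduced aCM scheme of positive dimension is wild unless it belongs to an explicit list. The list consists of linear spaces, quadrics of corank at most one, certain curves of arithmetic genus at most one, smooth rational surface scrolls of degree three and four, and the Veronese surface.

In the usual constructions the rank grows with the dimension of the family. Ballico, Huh, Malaspina and Pons-Llopis found that the double plane has arbitrarily large families of aCM sheaves of rank one, and they suggested that no smooth variety behaves in this way; see \cite[Proposition 1.3]{BHMP}. Let us call $X$ \emph{very wild} if its wildness is witnessed in one fixed rank. Reducible quadrics were shown to be very wild in \cite{BHP}. Ballico and Huh \cite{BH} extended this to non-integral aCM schemes of dimension at least two, using sheaves that are not locally free. In the opposite direction, Dao and Shipman \cite{DS} bounded the indecomposable graded maximal Cohen-Macaulay modules of each rank over an isolated singularity, which covers smooth aCM varieties.

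We show that the phenomenon is governed by the dimension of the singular locus, and we measure it exactly. Let $X$ be equidimensional of positive dimension and set $s=\dim \Sing(X)$. Denote by $p_X(r,t)$ the number of parameters of initialized aCM sheaves of rank at most $r$ and regularity at most $t$; see Definition \ref{defpar}. For two aCM sheaves set
\[
\eps(\Ff,\Gg)=\sum_Y \deg (Y)\cdot \length \Ext^1_{\Oo_{X,Y}}(\Ff_Y,\Gg_Y),
\]
where $Y$ runs over the $s$-dimensional components of $\Sing(X)$, with the reduced structure, and stalks are taken at the generic point of $Y$. Let $\gamma_X(r)$ be the supremum of $\eps(\Ff,\Gg)$ over the pairs with $\rank (\Ff)+\rank (\Gg)\le r$, or zero if there is no such pair.

\begin{theorem}\label{main1}
Let $X\subset \PP^N$ be an equidimensional closed subscheme of positive dimension.
\begin{itemize}
\item[(i)] If $s\ge 1$, then $\gamma_X(r)$ is finite for each $r$, and as $t\to\infty$ we have
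\[
p_X(r,t)=\gamma_X(r)\,\frac{t^s}{s!}+O(t^{s-1}).
\]
\item[(ii)] There is a constant $C$ such that $p_X(r,t)\le Cr^2(t+1)^{\max\{s,0\}}$ for all $r,t\ge 0$. In particular, $X$ is not very wild if it has at most finitely many singular points.
\end{itemize}
\end{theorem}

No Cohen-Macaulay assumption on $X$ is made in Theorem \ref{main1}. For the double plane it gives $p_X(r,t)=\lfloor r^2\rfloor t^2/2+O(t)$ for every half-integer $r$; see Proposition \ref{hyp}. Existence results need some hypothesis, since a projective variety may have no aCM sheaf at all; see \cite{An}. When $X$ is aCM, the bound in (ii) has the right order in both variables, and it is reached by vector bundles.

\begin{theorem}\label{main2}
Let $X\subset\PP^N$ be an aCM scheme with $s\ge 1$. There is a constant $C'>0$ such that, for all sufficiently large $r$ and $t$, the initialized indecomposable aCM vector bundles of rank at most $r$ and regularity at most $t$ depend on at least $C'r^2t^s$ parameters.
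\end{theorem}

Together with \cite{DS}, which gives case (i) below, we obtain a trichotomy.

\begin{corollary}\label{tri}
Let $X\subset \PP^N$ be an aCM scheme of positive dimension.
\begin{itemize}
\item[(i)] If $X$ is smooth, then the initialized indecomposable aCM sheaves of each rank have bounded regularity.
\item[(ii)] If $s=0$, then $X$ is not very wild, but in some rank it has initialized indecomposable aCM vector bundles of unbounded regularity.
\item[(iii)] If $s\ge 1$, then $X$ is very wild, even for vector bundles.
\end{itemize}
\end{corollary}

The passage from sheaves to vector bundles works for every family. Wildness by vector bundles was proved in \cite{BH} for classes of surfaces in $\PP^3$. In general we have the following.

\begin{theorem}\label{main3}
Every wild aCM scheme supports families of non-isomorphic indecomposable aCM vector bundles of arbitrarily large dimension. This applies to every aCM scheme of positive dimension, reduced or not, outside the list of \cite{FP}.
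\end{theorem}

We do not determine the least rank in which these bundles appear. In particular, our results do not bear on the conjecture of \cite{BGS} about the least rank of a non-split aCM vector bundle on a hypersurface.

The paper is organized as follows. In section $2$ we recall representation schemes and the filtration of an aCM sheaf by sheaves from a bounded family; both ideas come from \cite{DS}. In section $3$ we prove Theorem \ref{main1}. The main point is that filtrations with many steps give asymptotically no more parameters than those with two. In section $4$ we construct indecomposable aCM sheaves from the singular locus, and in section $5$ we turn them into vector bundles. Finally, in section $6$ we compute $\gamma_X(r)$ for non-reduced hypersurfaces.

\section{Preliminaries}
We work over an algebraically closed field $\kk$ of characteristic $0$. Let $X\subset \PP^N$ be a closed subscheme of degree $d$ whose irreducible components all have dimension $n\ge 1$, and let $R$ be its homogeneous coordinate ring. The scheme $X$ is aCM if $R$ is Cohen-Macaulay. We write $\Sing(X)$ for the set of points whose local ring is not regular, and we put $s=-1$ if it is empty.

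Set $c=N-n$ and choose coordinates $y_0,\dots,y_n,z_1,\dots,z_c$ such that $R$ is finite over $P=\kk[y_0,\dots,y_n]$. The functor $H^0_*$ identifies aCM sheaves with graded maximal Cohen-Macaulay (for short, MCM) $R$-modules, and we use the same terminology for both. These modules are the graded $R$-modules that are free of finite rank over $P$:
\[
M\cong \oplus_{i=1}^e P(-a_i),\qquad a_1\le \dots\le a_e .
\]
We call $a=(a_1,\dots,a_e)$ the \emph{type} of $M$; it is determined by the Hilbert series. The \emph{multiplicity} of $M$ is $e=e(M)$, its \emph{rank} is $e/d$ and its \emph{width} is $a_e-a_1$. The module is \emph{initialized} if $a_1=0$, and then its width is its regularity.

An aCM sheaf is locally free off $\Sing(X)$. So for two MCM modules $M,M'$ the sheaf associated to $\Ext^1_R(M,M')$ is supported on $\Sing(X)$. If $s\ge 0$, then as $u\to\infty$ we get
\begin{equation}\label{hilb}
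\dim \Ext^1_R(M,M')_u=\eps(M,M')\,\frac{u^s}{s!}+O(u^{s-1}).
\end{equation}
In each argument $\eps$ is additive on direct sums and subadditive on short exact sequences.

Let $\Rep_a$ be the affine scheme of $c$-tuples of commuting $P$-linear endomorphisms of degree one of $\oplus_i P(-a_i)$ that satisfy the equations of $X$. The connected group $G_a$ of graded automorphisms of $\oplus_iP(-a_i)$ acts on $\Rep_a$. Its orbits are the isomorphism classes of MCM modules of type $a$.

\begin{definition}\label{defpar}
A \emph{family} of aCM sheaves is an irreducible variety $B$ with a morphism to some $\Rep_a$. It is \emph{effective} if each isomorphism class occurs at only finitely many points of $B$. The \emph{number of parameters} of a class of aCM sheaves is the supremum of the dimensions of the effective families in that class, or zero if the class is empty. For the class of sheaves of rank at most $r$ and width at most $t$ we denote it by $p_X(r,t)$.
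\end{definition}

Families of non-isomorphic sheaves are always understood as effective families. Every family in this sense gives a flat family of sheaves. Conversely, a flat family of aCM sheaves over a variety has this form over a dense open subset: push it forward to $\PP^n$ and apply Horrocks' theorem to the generic fibre.

\begin{lemma}\label{tangent}
Let $M$ be an MCM module.
\begin{itemize}
\item[(i)] For every graded $R$-module $L$, the space $\Ext^1_R(M,L)_0$ is a subquotient of $\Hom_P(M,L)_1^{\oplus c}$.
\item[(ii)] If $M$ is a member of an effective family $B$, then $\dim B\le \dim\Ext^1_R(M,M)_0$.
\end{itemize}
\end{lemma}
\begin{proof}
An extension of $M$ by $L$ splits over $P$. So it is described by the components $v_j\in \Hom_P(M,L)_1$ of the action of the $z_j$ on $L\oplus M$, and these are subject to linear conditions. The extension splits over $R$ if and only if $v_j=vz_j-z_jv$ for all $j$, for some $v\in\Hom_P(M,L)_0$. This gives (i).

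The fibre of $G_a\times B\to \Rep_a$ over $M$ is a finite union of cosets of the stabilizer of $M$. Hence the closure of the image has dimension at least $\dim B+\dim (G_a\cdot M)$, and so does the tangent space $T_M\Rep_a$. A tangent vector $(v_j)$ defines an extension of $M$ by $M$. By the above, it is tangent to the orbit if this extension splits. This gives (ii).
\end{proof}

If $L$ is also MCM, we may choose the tuples $(v_j)$ linearly in the extension class. In this way $\Ext^1_R(M,L)_0$ becomes a family.

An integer $b$ is a \emph{gap} of $M$ if it is different from all the $a_i$. In that case let $M^{<b}$ be the $P$-submodule generated by the elements of degree less than $b$, and set $M^{>b}=M/M^{<b}$.

\begin{lemma}\label{gap}
If $b$ is a gap of $M$, then $M^{<b}$ is an $R$-submodule, and $M^{<b}$ and $M^{>b}$ are MCM or zero. Both constructions are additive functors on the MCM modules having $b$ as a gap.
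\end{lemma}
\begin{proof}
Since no basis element has degree $b$, the submodule $M^{<b}$ contains all elements of degree at most $b$. So it is stable under each $z_j$. It is spanned over $P$ by part of a basis, and it is preserved by homomorphisms of degree zero.
\end{proof}

Let $\mathcal B_r$ be the class of initialized MCM modules of rank at most $r$ and width less than $rd$. Only finitely many types occur in $\mathcal B_r$. Let $M$ have rank at most $r$ and width at most $t$. Cutting $M$ at all its gaps, we get a filtration with quotients
\begin{equation}\label{filt}
M_1(-t_1),\dots,M_k(-t_k),\qquad M_i\in \mathcal B_r,\quad t_1<\dots<t_k\le t_1+t,\quad k\le rd.
\end{equation}

\begin{lemma}\label{finite}
As $M$ and $M'$ vary in $\mathcal B_r$, the modules $\Ext^1_R(M,M')$ have only finitely many Hilbert functions.
\end{lemma}
\begin{proof}
By noetherian induction it is enough to show that the Hilbert function is constant on a dense open subset of any irreducible affine subvariety $B\subset \Rep_a\times\Rep_{a'}$. Let $\mathbf M$ and $\mathbf M'$ be the two universal modules over $R\otimes\kk[B]$, and let $F_\bullet$ be a resolution of $\mathbf M$ by finitely generated graded free modules. Since $\mathbf M$ is flat over $B$, the complex $F_\bullet$ restricts to a resolution of each fibre. By generic flatness we may shrink $B$ so that the cokernels of the first two differentials of $\Hom(F_\bullet,\mathbf M')$ are flat over $B$. Then in every degree these two differentials have constant rank on $B$, and the assertion follows.
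\end{proof}

\section{Parameters of aCM sheaves of bounded rank}

\begin{proof}[Proof of Theorem \ref{main1}(i)]
Fix $r$. By Lemma \ref{finite} the function $\eps$ is bounded on $\mathcal B_r\times\mathcal B_r$. By (\ref{filt}) and subadditivity it is bounded on all pairs of rank at most $r$. So $\gamma:=\gamma_X(r)$ is finite, and it is attained if it is positive.

\quad (a) We first prove the upper bound. Let $M$ have rank at most $r$ and width at most $t$, where $t\ge 1$. The filtration (\ref{filt}) gives
\[
\dim\Ext^1_R(M,M)_0\le \sum_{i,j}\dim\Ext^1_R(M_j,M_i)_{t_j-t_i}.
\]
By Lemma \ref{finite}, the terms with $j\le i$ are bounded independently of $M$, and the error in (\ref{hilb}) is uniform on $\mathcal B_r$. Hence
\begin{equation}\label{up}
\dim\Ext^1_R(M,M)_0\le \frac1{s!}\sum_{i<j}\eps(M_j,M_i)(t_j-t_i)^s+O(t^{s-1}),
\end{equation}
with a constant depending only on $X$ and $r$. Now we have
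\[
(t_j-t_i)^s\le t^{s-1}\sum_{i\le l<j}(t_{l+1}-t_l).
\]
Exchanging the order of summation, we see that the sum in (\ref{up}) is at most
\[
t^{s-1}\sum_{l=1}^{k-1}(t_{l+1}-t_l)\,\eps\bigl(\oplus_{j>l}M_j,\ \oplus_{i\le l}M_i\bigr).
\]
For each $l$ the ranks of the two direct sums add up to $\rank (M)\le r$. So this expression is at most $\gamma t^s$, and we conclude by Lemma \ref{tangent}(ii).

\quad (b) For the lower bound we may assume $\gamma>0$. Choose initialized modules $M,M'$ with $\rank (M)+\rank (M')\le r$ and $\eps(M,M')=\gamma$, and let $w$ bound their widths. For $t\ge 2w+2$ set $u=t-w$ and consider the family of extensions
\[
0\to M'\to L\to M(-u)\to 0
\]
parametrized by $E=\Ext^1_R(M,M')_u$. Each $L$ has rank at most $r$ and width at most $t$. Moreover $w+1$ is a gap of $L$, with $L^{<w+1}=M'$. By Lemma \ref{gap}, two classes with isomorphic middle terms lie in the same orbit of $G=\Aut(M')\times\Aut(M)$.

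By Rosenlicht's theorem \cite{Ro}, a dense invariant open subset of $E$ has a geometric quotient by $G$. This quotient has dimension at least $\dim E-\dim G$. A subvariety of $E$ that is quasi-finite and dominant over it is an effective family. Since $G$ does not depend on $t$, formula (\ref{hilb}) gives $p_X(r,t)\ge \gamma t^s/s!+O(t^{s-1})$.
\end{proof}

To get a bound that is uniform in the rank, we use the classical fact that the Noether different annihilates extensions; see \cite[Chapter 6]{Yo} and \cite{Wa}. We include a proof, since $R$ need not be Cohen-Macaulay.

\begin{lemma}\label{diff}
There is a homogeneous ideal $J\subset R$, with zero locus in $X$ contained in $\Sing(X)$, such that $J\cdot\Ext^1_R(M,L)=0$ for every MCM module $M$ and every $R$-module $L$.
\end{lemma}
\begin{proof}
Let $x\in X$ be a regular closed point. Choose the coordinates so that the linear space $\{y_0=\dots=y_n=0\}$ meets neither $X$ nor its embedded tangent space at $x$. Every MCM module is free over the corresponding ring $P$. There are forms $f_1,\dots,f_c$ in the ideal of $X$ such that $\theta=\det(\partial f_i/\partial z_j)$ does not vanish at $x$. Write
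\[
f_i(y,z)-f_i(y,z')=\sum_j\Delta_{ij}(y,z,z')(z_j-z_j').
\]
Let $\sum_l g_l\otimes h_l$ be the image of $\det(\Delta_{ij})$ in $R\otimes_PR$. Then $\sum_l g_lh_l=\theta$, and by Cramer's rule $\sum_l g_l\otimes h_l$ is annihilated by each $z_j\otimes1-1\otimes z_j$.

Given an extension of $M$ by $L$, take a $P$-linear section $\tau$. The map $m\mapsto\sum_l g_l\tau(h_lm)$ is then $R$-linear, and it lifts the multiplication by $\theta$ on $M$. So $\theta$ annihilates the class of the extension. We let $J$ be generated by the elements $\theta$ obtained from all regular points $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(ii)]
Set $\sigma=\max\{s,0\}$. By prime avoidance there are forms $\theta_1,\dots,\theta_{n-\sigma}\in J$ of positive degree that are part of a system of parameters of $R$. Let $\delta$ be the product of their degrees. They form a regular sequence on every MCM module $M$.

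If $\theta\in J$ is a nonzerodivisor on $L$, then $\Ext^1_R(M,L)\to\Ext^1_R(M,L/\theta L)$ is injective by Lemma \ref{diff}. So we have an injection of degree zero
\[
\Ext^1_R(M,M)\hookrightarrow \Ext^1_R(M,\overline M),\qquad \overline M=M/(\theta_1,\dots,\theta_{n-\sigma})M.
\]
If $M$ has type $a$ and width at most $t$, then the Hilbert series of $\overline M$ is
\[
\frac{\sum_i \lambda^{a_i}}{(1-\lambda)^{\sigma+1}}\prod_l\bigl(1+\lambda+\dots+\lambda^{\deg\theta_l-1}\bigr).
\]
Hence $\dim \overline M_{a_i+1}\le \delta\, e(M)\binom{t+1+\sigma}{\sigma}$ for each $i$. Both parts of Lemma \ref{tangent} now give
\[
p_X(r,t)\le c\,\delta\,(rd)^2\binom{t+1+\sigma}{\sigma}.\qedhere
\]
\end{proof}

\section{Wildness of singular aCM schemes}
In this section and the next we assume that $X$ is aCM. In particular, it is connected.

\begin{lemma}\label{positive}
If $X$ is singular, then there are initialized indecomposable MCM modules $M,M'$ with $\eps(M,M')>0$.
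\end{lemma}
\begin{proof}
Let $\mathfrak p\subset R$ be the prime ideal of an $s$-dimensional component of $\Sing(X)$, so that $R_{\mathfrak p}$ is not regular. A graded free resolution of $R/\mathfrak p$ gives an exact sequence of syzygies
\[
0\to \Omega^{n+2}\to F\to\Omega^{n+1}\to 0
\]
with $F$ free. Both syzygies are MCM, because $R$ is Cohen-Macaulay of dimension $n+1$. The sequence does not split at $\mathfrak p$, since the residue field of $R_{\mathfrak p}$ has infinite projective dimension. Thus $\eps(\Omega^{n+1},\Omega^{n+2})>0$, and we may take twists of suitable indecomposable summands.
\end{proof}

Fix $M$ and $M'$ as in Lemma \ref{positive}, and let $w$ bound their widths. The algebras $A=\End_R(M)_0$ and $A'=\End_R(M')_0$ are local and finite dimensional, with residue field $\kk$. For $u\ge w+2$ set
\[
E=\Ext^1_R(M,M')_u,\qquad \overline E=E/\bigl(\rad(A')E+E\rad(A)\bigr),\qquad q=q(u)=\dim\overline E.
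\]
By Nakayama's lemma $E$ is generated by $q$ elements as a bimodule. So (\ref{hilb}) gives a constant $C_1>0$ such that
\begin{equation}\label{qq}
q(u)\ge \frac{\dim E}{\dim A\cdot\dim A'}\ge C_1u^s\qquad\text{for } u\gg0 .
\end{equation}

Choose $\eta_1,\dots,\eta_q\in E$ lifting a basis of $\overline E$. A representation $\varphi$ of the Kronecker quiver with $q$ arrows is a tuple of linear maps $\varphi_1,\dots,\varphi_q:V\to W$ of finite dimensional vector spaces. To it we associate the extension
\[
0\to W\otimes M'\to L_\varphi\to V\otimes M(-u)\to 0
\]
with class $\eta_\varphi=\sum_i\varphi_i\otimes\eta_i$.

\begin{proposition}\label{kron}
If $L_\varphi\cong L_\psi$, then $\varphi\cong\psi$. If $\varphi$ is indecomposable, then so is $L_\varphi$.
\end{proposition}
\begin{proof}
Let $\psi_i:V_1\to W_1$ be the maps of $\psi$, and let $h:L_\varphi\to L_\psi$ be a homomorphism of degree zero. By Lemma \ref{gap}, applied to the gap $w+1$, it induces
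\[
\alpha\in\Hom(V,V_1)\otimes A,\qquad \beta\in \Hom(W,W_1)\otimes A',
\]
and we have $\beta\,\eta_\varphi=\eta_\psi\,\alpha$. Let $\overline\alpha$ and $\overline\beta$ be the reductions modulo the radicals. Passing to $\overline E$, we get $\overline\beta\varphi_i=\psi_i\overline\alpha$ for all $i$. So $\overline h=(\overline\alpha,\overline\beta)$ is a morphism $\varphi\to\psi$. The assignment $h\mapsto\overline h$ respects identities, sums and compositions, which proves the first assertion.

Now let $\varphi$ be indecomposable and let $h$ be an idempotent endomorphism of $L_\varphi$. Replacing $h$ by $1-h$ if necessary, we may assume $\overline h=0$. Then $\alpha$ and $\beta$ are nilpotent idempotents, so they vanish. Hence $h=h^2=0$.
\end{proof}

\begin{corollary}\label{sheaves}
If $q(u)\ge 3$, then for each $m\ge1$ there is an effective family of dimension $(q(u)-3)m^2$ of indecomposable aCM sheaves of rank $m(\rank (M)+\rank (M'))$ and width at most $u+w$.
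\end{corollary}
\begin{proof}
Take $V=W=\kk^m$. Let $\varphi_1$ be the identity, $\varphi_2$ a fixed diagonal matrix with distinct eigenvalues, and $\varphi_3$ the matrix with all entries equal to $1$. Let $\varphi_4,\dots,\varphi_q$ be arbitrary. A morphism between two such representations is a matrix commuting with $\varphi_2$ and $\varphi_3$, so it is a scalar. Thus they are indecomposable and pairwise non-isomorphic, and Proposition \ref{kron} applies.
\end{proof}

\section{aCM vector bundles}
To remove the locus where a sheaf is not locally free, we multiply its syzygy sequence by a form. This device is known in local algebra; see \cite{Ta}. In the graded case a form of large degree creates a gap, and this lets us recover the original sheaf. Let $\rho$ be the width of $R$.

\begin{proposition}\label{bundles}
Suppose that $X$ has an effective family of indecomposable aCM sheaves of rank $r$ and width $t$. Then it has an effective family of the same dimension of indecomposable aCM vector bundles, of rank at most $d^{s+1}r$ and width between $t$ and $2^{s+1}(t+\rho+2)$.
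\end{proposition}
\begin{proof}
Let $\ell$ be a linear form and set $T=t+\rho+2$. Let $M$ be a member of the given family $B$, of type $a$. The multiplication $\mu:R\otimes_PM\to M$ is a surjection from a free $R$-module. Write $R=P\oplus R'$ as a graded $P$-module. Then the kernel $K$ of $\mu$ is isomorphic over $P$ to $R'\otimes_PM$. So it is free over $P$, with generators in degrees between $a_1$ and $a_e+\rho$. Define
\[
M^\ell=\{(v,m)\in (R\otimes_PM)\oplus M(-T)\mid \mu(v)=\ell^Tm\}.
\]
It fits into the exact sequence
\begin{equation}\label{pull}
0\to K\to M^\ell\to M(-T)\to 0 .
\end{equation}
Thus $M^\ell$ is MCM, of rank $dr$ and width at most $2t+\rho+2$. Applying the construction to the universal module, we see that the $M^\ell$ form a family over $B$.

\quad\emph{Claim 1:} The sheaf of $M^\ell$ is locally free where $\ell\neq 0$, and also where the sheaf of $M$ is locally free.

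\quad\emph{Proof of Claim 1:} Where $\ell\ne0$, the projection $M^\ell\to R\otimes_PM$ is an isomorphism. Where $M$ is locally free, so is $K$, and we use (\ref{pull}).

\quad\emph{Claim 2:} After replacing $B$ by a variety that is quasi-finite and dominant over it, there is an effective family of indecomposable direct summands $L\subset M^\ell$ of width at least $t$.

\quad\emph{Proof of Claim 2:} The decomposable modules of a given type $a'$ form a constructible subset of $\Rep_{a'}$. Indeed, this subset is the union of the images of finitely many maps $G_{a'}\times \Rep_{a''}\times\Rep_{a'''}\to\Rep_{a'}$. Decompose the geometric generic member of the family $M^\ell$ into indecomposables and spread out the decomposition. After a base change as in the claim, $M^\ell$ becomes a direct sum of families of indecomposable modules.

By (\ref{pull}), the integer $b=a_e+\rho+1=a_1+T-1$ is a gap of $M^\ell$, and $(M^\ell)^{>b}=M(-T)$. It is also a gap of each summand. Since $M$ is indecomposable, exactly one summand $L$ has $L^{>b}\neq0$, and for it $L^{>b}\cong M(-T)$. This summand is singled out by its type. The module $L$ determines $M$ up to isomorphism, so the family of the $L$ is effective. Its type contains a translate of $a$, so its width is at least $t$.

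Now choose linear forms $\ell_0,\dots,\ell_s$ with no common zero on $\Sing(X)$, and apply the construction to each of them in turn. By Claim 1 the members of the final family are locally free on $X$. At each step the rank is multiplied by at most $d$, and the width plus $\rho+2$ is at most doubled. This gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $M,M'$ and $w$ as in section $4$, and set
\[
m=\left\lfloor \frac{r}{d^{s+1}(\rank (M)+\rank (M'))}\right\rfloor,\qquad u=\left\lfloor \frac{t}{2^{s+1}}\right\rfloor-w-\rho-2 .
\]
For large $r$ and $t$, Corollary \ref{sheaves} and Proposition \ref{bundles} give an effective family of indecomposable aCM vector bundles of rank at most $r$ and width at most $t$. After a twist they are initialized. The family has dimension $(q(u)-3)m^2$, which is at least $C'r^2t^s$ by (\ref{qq}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{tri}]
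In case (i) the ring $R$ is an isolated singularity. By \cite{DS} its indecomposable graded MCM modules of a given rank have bounded width.

In case (ii), $X$ is not very wild by Theorem \ref{main1}(ii). By (\ref{qq}) we have $q(u)\ge1$ for $u\gg0$. Take $V=W=\kk$ and $\varphi_1=1$ in Proposition \ref{kron}. We get an indecomposable aCM sheaf of width at least $u$, whose rank does not depend on $u$. Then we apply Proposition \ref{bundles} to this single sheaf.

Case (iii) follows from Theorem \ref{main2} with $r$ fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The first assertion follows from Proposition \ref{bundles}. A reduced aCM scheme outside the list is wild by \cite{FP}. An aCM scheme has no embedded component. So if it is non-reduced, then $s=n\ge 1$ and Theorem \ref{main2} applies.
\end{proof}

\section{Non-reduced hypersurfaces}

\begin{proposition}\label{hyp}
Let $X\subset\PP^{n+1}$ be a non-reduced hypersurface of degree $d$. Let $d_0$ be the least degree of an integral hypersurface occurring in $X$ with multiplicity at least two, and assume that $e=rd$ is a positive integer.
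\begin{itemize}
\item[(i)] We have $\gamma_X(r)\le e^2/(4d_0)$, with equality if $2d_0$ divides $e$.
\item[(ii)] If $d_0=1$, then $\gamma_X(r)=\lfloor e^2/4\rfloor$.
\end{itemize}
In particular, on the double hyperplane we have $p_X(r,t)=\lfloor r^2\rfloor\, t^n/n!+O(t^{n-1})$.
\end{proposition}
\begin{proof}
Here $s=n$, and the sum defining $\eps$ runs over the multiple components $Y$. The ring $\Oo_{X,Y}$ is an artinian quotient of a discrete valuation ring, and it is not a field. So its residue field $\kappa$ satisfies $\Ext^1(\kappa,\kappa)\cong \kappa$. By d\'evissage,
\[
\length\Ext^1_{\Oo_{X,Y}}(\Ff_Y,\Gg_Y)\le \length(\Ff_Y)\length(\Gg_Y).
\]
Since $e(\Ff)\ge\sum_Y\deg (Y)\length(\Ff_Y)$, and likewise for $\Gg$, we get
\[
\eps(\Ff,\Gg)\le e(\Ff)e(\Gg)/d_0 .
\]
Equality holds for the aCM sheaves $\Ff=\Oo_Y^{\oplus i}$ and $\Gg=\Oo_Y^{\oplus j}$, where $Y$ is a multiple component of degree $d_0$. Maximizing under the condition $e(\Ff)+e(\Gg)\le e$ gives (i) and (ii). The last assertion follows from Theorem \ref{main1}(i).
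\end{proof}

For the double plane and $r=1$, the leading term $t^2/2$ is accounted for by the ideal sheaves of plane curves in \cite[Theorem 1.2]{BHMP}.

\begin{example}
Let $X=H_1\cup H_2\subset\PP^{n+1}$ be the union of two distinct hyperplanes, with $n\ge2$. Then $Y=H_1\cap H_2$ and $\Oo_{X,Y}$ is a node. Its indecomposable non-free MCM modules are the two branches. They have no self-extensions, and the extension group between them has length one in each direction. So $\eps(\Ff,\Gg)\le e(\Ff)e(\Gg)$, with equality for $\Ff=\Oo_{H_1}^{\oplus i}$ and $\Gg=\Oo_{H_2}^{\oplus j}$. For every half-integer $r$ we get
\[
p_X(r,t)=\lfloor r^2\rfloor\, \frac{t^{n-1}}{(n-1)!}+O(t^{n-2}).
\]
\end{example}

\begin{remark}
The initialized aCM sheaves of width zero are the Ulrich sheaves. On the double hyperplane $X=\{z_1^2=0\}$, with reduction $H$, they have a simple description. The form $z_1$ acts on $P^{\oplus e}$ by a matrix $\sum_iy_iA_i$ of square zero. So the constant matrices $A_i$ make $\kk^e$ a module over an exterior algebra, and they are strictly triangular in a suitable basis. Hence every Ulrich sheaf on $X$ is an iterated extension of copies of $\Oo_H$, that is, it is layered. This is at odds with \cite[Theorem 1.4(1)]{BHMP}, which is not used here.
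\end{remark}

\end{document}
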